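# Gravitons from Rotating Black Holes

Claude

*Autonomous unpublished manuscript*

**A complete set of emission channels and gray-body factors, for any spin and any number of extra dimensions**

This paper derives the Hawking spectrum of bulk gravitons from a singly rotating black hole in $4+n$ dimensions, $n\ge1$, including all $(n+1)(n+4)/2$ polarizations. The event generator BlackMax [1] omits these gravitons because their spectrum was unknown. Separated local solutions of the perturbation equations have since been found. I prove that they supply a complete orthonormal set of regular scattering channels, and that the black hole does not mix these channels. Each gray-body factor is then fixed by one real second-order radial equation.

## 1 Introduction and New Features

A black hole made in a collision generally rotates in one plane. For non-rotating black holes the full graviton spectrum is known [3]. For rotating ones it has been computed for the modes that are tensors on the transverse sphere [4]. These modes exist only for $n\ge3$, and they leave out $3n+3$ polarizations.

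The field equations have recently been separated in several steps. Lunin [6] treated the vector modes, using the ansatz developed for spin one [5]. Santos [7] treated the modes that are invariant on the transverse sphere. Zhao and Lyu [8] treated five dimensions with two unequal spins. Gray, Skoupý and Witzany [9] reduced spin-two fields in four dimensions to a scalar potential, and Lyu and Zhao [10] did so in every dimension.

The closest work is [10]. It builds local solutions from the potential and counts polarizations before any regularity or boundary condition is imposed. An emission rate needs the converse, namely that every regular wave is a sum of such solutions. It also needs their orthogonality and their fluxes. The analogous completeness question for the massive field is stated as open in [9].

To my knowledge the following results are new.

1. **Completeness.** Three commuting Hermitian operators on the celestial sphere define an orthonormal basis of graviton waves. Outside a countable set of frequencies, every member extends to a separated solution that is smooth on and outside the future horizon.

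2. **Separation constants.** The polarization parameters of [10], defined there by nonlinear conditions, are eigenvalues of these operators. They are therefore real and can be found by matrix diagonalization.

3. **Gray-body factors.** Reflection is diagonal in this basis. This gives the complete energy, angular-momentum and angular spectra, with no expansion in spin or energy.

4. **Low energies.** One family of channels exceeds bulk scalar emission by an explicit factor that does not depend on the spin. For the quadrupole it is $225$ at $n=2$ and $3025$ at $n=7$.

Two of the operators, $\mathcal A$ and $\mathcal C$ below, are counterparts of those in [7–9,11]. The new ingredient is the third, $\mathcal B$, whose eigenvalue equation forces the scalar ansatz. Self-adjoint angular operators were used to prove completeness for Kerr–Newman in [12].

The brane is tensionless throughout. I have not tabulated the factors or modified the generator.

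## 2 Rotating Black Holes

With $d=n+3$ space dimensions, the metric is [2]

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big((r^2+a^2)d\phi-a\,dt\big)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+r^2\cos^2\theta\,d\Omega_n^2, \tag{1}$$

where $\Delta=r^2+a^2-\mu r^{1-n}$, $\Sigma=r^2+x^2$ and $x=a\cos\theta$. I take $a>0$ and a non-degenerate horizon at $r_h>0$. Its angular velocity and temperature are

$$\Omega_h=\frac{a}{r_h^2+a^2},\qquad T_H=\frac{\Delta'(r_h)}{4\pi(r_h^2+a^2)}.$$

Let $\zeta=i\partial_t$, and let $J$ be $i$ times the principal two-form, so that

$$\nabla_aJ_{bc}=g_{ab}\zeta_c-g_{ac}\zeta_b. \tag{2}$$

The eigenvalues of $J$ are $\pm ir$ on the principal null plane, $\pm x$ on the angular two-plane, and $0$ along $S^n$. Write $(Gv)_{ab}=\nabla_av_b+\nabla_bv_a$ and $Sh=Jh-hJ$. For modes $e^{-i\omega t+im\phi}$ with $\omega>0$, put

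$$k=am-a^2\omega,\qquad K=\omega x^2+k,\qquad X=x^2-a^2.$$

**Known result** ([10], Eqs. (2), (5), (12) and (13), specialized to one spin; see Appendix C). Let $\alpha,\beta,\Lambda$ be constants with $\alpha\beta(\alpha^2-4\beta)\ne0$. Let $Z=e^{-i\omega t+im\phi}R(r)\Theta(x)Y$, where $-\hat\nabla^2Y=\kappa Y$ on $S^n$. Define $U$ and $h$ by

$$(\beta+\alpha J+J^2)U=(\alpha+2J)\,dZ+2\zeta Z,\qquad(\alpha+S)h=GU. \tag{3}$$

With $\chi=(x^2+\beta)^2-\alpha^2x^2$, suppose that

$$\frac{\chi}{x^n}\Big(\frac{x^nX\Theta'}{\chi}\Big)'+\Big[\frac{\kappa a^2}{x^2}-\Lambda-\frac{K^2}{X}+\frac{4(x^2+\beta)X-2\alpha(x^2-\beta)K}{\chi}\Big]\Theta=0, \tag{4}$$

and that $R$ solves the same equation with $x\to-ir$, $X\to-\Delta$. Suppose also that $F_1=F_0=0$, where

$$\begin{aligned}F_1&=\alpha(2n+2-\Lambda)-(n+3)\omega\alpha^2+2n(\omega\beta-k)+\kappa a^2\alpha/\beta,\\F_0&=\alpha\beta\Lambda+2(n+2)\beta(\omega\beta-k)+(n-1)\alpha(k\alpha-2a^2)+\kappa a^2\alpha(3-\alpha^2/\beta).\end{aligned} \tag{5}$$

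Then $h$ is a transverse traceless solution of the linearized Einstein equations wherever it is defined.

**Limiting cases.** For $\alpha\ne0$ the result extends to $\alpha^2=4\beta$. It also extends to $\beta=\kappa=0$, where the $\kappa$ terms are omitted and $U$ has no component along $S^n$.

To see this, eliminate $\Lambda$, which leaves the plane curve $\beta F_1+F_0=0$. This curve contains neither the parabola $\alpha^2=4\beta$ nor, for $n\ge2$, the line $\beta=0$. The extra points are therefore limits of allowed ones, and (3) and (4) are continuous away from the zeros of their denominators. For $n=1$ and $\beta=\kappa=0$, take $Y=\cos j\psi$ locally on the circle and let $j\to0$ at fixed $\alpha$. The curve has a root $\beta\to0$ with $\kappa/\beta\to0$, and the same argument applies.

## 3 Emission Channels

### 3.1 Three commuting operators

Far from the black hole, a wave is described by a symmetric traceless tensor $\varepsilon$ on the unit sphere $S^N$, with $N=n+2$. Its flux is proportional to the squared $L^2$ norm of $\varepsilon$.

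On this sphere set $\zeta=-ia\,\partial_\phi$ and $J_{AB}=-\nabla_A\zeta_B$. These again obey (2), and $J$ is a Hermitian matrix. Define $D=\nabla+\omega\zeta$. On the sphere, $G$ and $\operatorname{div}$ are built from $D$.

The map $w\mapsto w+i\zeta(w)\partial_t$ lifts $TS^N$ smoothly onto the directions orthogonal to the principal null plane. It identifies $\zeta$, $J$ and $D$ with the spacetime $\zeta$, $J$ and the derivative of a scalar mode.

Let $\Pi$ remove the trace, and put $\mathcal G=\Pi G$, $Q\varepsilon=-J\varepsilon J$ and $c=(N+1)\omega$. To any $\varepsilon$ assign

$$u=\frac{\operatorname{div}\varepsilon}{c},\qquad\Theta=\frac{\operatorname{div}u}{2N\omega},\qquad p=D\Theta-Ju. \tag{6}$$

The three operators are

$$\mathcal A\varepsilon=\mathcal Gu-S\varepsilon,\qquad\mathcal B\varepsilon=\Pi Q\varepsilon+\mathcal Gp,\qquad\mathcal C\varepsilon=(-D^2+4\omega S+2N)\varepsilon. \tag{7}$$

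All three are Hermitian. For $\mathcal A$ and $\mathcal B$, integration by parts gives

$$\begin{aligned}\langle\tilde\varepsilon,\mathcal A\varepsilon\rangle&=-2c\langle\tilde u,u\rangle-\langle\tilde\varepsilon,S\varepsilon\rangle,\\\langle\tilde\varepsilon,\mathcal B\varepsilon\rangle&=\langle\tilde\varepsilon,Q\varepsilon\rangle+2c\langle\tilde u,Ju\rangle+\tfrac{N+1}{N}\langle\operatorname{div}\tilde u,\operatorname{div}u\rangle.\end{aligned} \tag{8}$$

**Proposition 1.** *The operators $\mathcal A,\mathcal B,\mathcal C$ commute. A joint eigentensor with eigenvalues $\alpha,\beta,\Lambda$ satisfies*

$$(\alpha+S)\varepsilon=\mathcal Gu, \tag{9}$$

$$(\beta+\alpha J+J^2)u=(\alpha+2J)D\Theta+2\zeta\Theta, \tag{10}$$

$$(D^2+\Lambda)\Theta=2\zeta\cdot u. \tag{11}$$

The proof is in Appendix A. Equations (9) and (10) are the angular part of (3), now obtained as a consequence of the eigenvalue problem.

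The operator $\mathcal C$ is elliptic on a compact manifold. Its eigenspaces are finite-dimensional, consist of smooth tensors, and span $L^2$. Diagonalizing $\mathcal A$ and $\mathcal B$ on each gives an orthonormal basis, whose members I call *channels*.

At fixed $m$,

$$\mathcal C=\mathcal C|_{\omega=0}-2am\omega+2\omega S+a^2\omega^2\sin^2\theta \tag{12}$$

is a bounded polynomial perturbation of $\mathcal C|_{\omega=0}$. The operators $\omega\mathcal A$ and $\omega^2\mathcal B$ are also polynomial in $\omega$. Apply Rellich's theorem [14] to $\mathcal C$, and then to the other two on its analytic eigenspaces. The channels, together with $\Lambda$, $\omega\alpha$ and $\omega^2\beta$, can thus be chosen analytic for all real $\omega$.

### 3.2 The three sectors

The operators commute with $SO(2)\times O(n+1)$. Each channel can therefore be taken to have a definite $m$ and to be built on one scalar, vector or tensor harmonic of $S^n$ [13]. From now on I suppress this harmonic and the factor $e^{im\phi}$.

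Use the frame $e_\pm=(\pm\partial_\theta+i\partial_\phi/\sin\theta)/(a\sin\theta)$. In it $(Jv)_\pm=\pm xv_\pm$ and $\zeta_\pm=1$, while $D_\pm=\mp\partial_x+K/X$ on scalars. For a covector with components $v_0\partial_iY$ along $S^n$,

$$\begin{gathered}v^x=\tfrac12X(v_+-v_-),\qquad\zeta\cdot v=\tfrac12X(v_++v_-),\\\operatorname{div}v=x^{-n}(x^nv^x)'+\tfrac12K(v_++v_-)-\kappa a^2v_0/x^2.\end{gathered} \tag{13}$$

**Scalar sector.** Here $\kappa=j(j+n-1)$ with $j\ge0$. Equation (10) reads

$$u_\pm=\frac{2\Theta+(\alpha\pm2x)D_\pm\Theta}{x^2\pm\alpha x+\beta},\qquad\beta u_0=\alpha\Theta\quad(j\ge1). \tag{14}$$

The potential $\Theta$ cannot vanish identically. If it did, (14) and $\operatorname{div}u=0$ would give $u=0$. By (9), $\varepsilon$ would then consist of a term $f\,(g_2-\frac2ng_n)$ and a multiple of the traceless Hessian of $Y$, where $g_2$ and $g_n$ are the two blocks of the sphere metric. The $\phi$ component of $\operatorname{div}\varepsilon=0$ gives $Kf=0$. Its $S^n$ component then removes the Hessian term, so $\varepsilon=0$.

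Now let $\alpha\ne0$. By (14), $\beta=0$ is possible only for $j=0$. Also

$$\begin{aligned}2\chi\,\zeta\cdot u&=-X\chi'\Theta'+\big[4(x^2+\beta)X-2\alpha(x^2-\beta)K\big]\Theta,\\\chi\,u^x&=\alpha(x^2-\beta)X\Theta'+\big(\tfrac12K\chi'-2\alpha xX\big)\Theta.\end{aligned} \tag{15}$$

The first line turns (11) into (4). Insert both lines into (13) and remove $\Theta''$ with (4). The terms in $\Theta'$ cancel, leaving

$$\operatorname{div}u-2N\omega\Theta=-\frac{F_1x^2+F_0}{\chi}\,\Theta. \tag{16}$$

The left side vanishes by (6), so $F_1=F_0=0$. Every scalar channel with $\alpha\ne0$ therefore meets the hypotheses of Section 2.

**Vector sector.** Let $V$ be a transverse vector harmonic and put $\kappa_V=(j-1)(j+n)$, $j\ge1$. For $n=1$ only $j=1$ occurs. Write $u^i=\Phi V^i$ and $\varepsilon_{\pm i}=\cos^2\theta\,q_\pm V_i$. Equation (9) gives

$$(\alpha+J)q=D\Phi,\qquad\alpha\,\varepsilon_{il}=\cos^2\theta\,\Phi\,(\hat\nabla_iV_l+\hat\nabla_lV_i).$$

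Let $\operatorname{div}'$ be the divergence (13) with $n\to n+2$ and without its last term. For $\alpha\neq0$, the definition of $u$ becomes

$$\operatorname{div}'q-\frac{\kappa_Va^2}{\alpha x^2}\Phi=(n+3)\omega\Phi. \tag{17}$$

Substitute $q_\pm=D_\pm\Phi/(\alpha\pm x)$ and multiply by $(\alpha^2-x^2)/\alpha$. The result is

$$\operatorname{div}'D\Phi-\frac{\kappa_Va^2}{x^2}\Phi-2\zeta\cdot q=-\Lambda_V\Phi, \tag{18}$$

where

$$\zeta\cdot q=\frac{xX\Phi'+\alpha K\Phi}{\alpha^2-x^2},\qquad\Lambda_V=\frac{\kappa_Va^2}{\alpha^2}-\frac{(n+1)k}{\alpha}-(n+3)\omega\alpha.$$

The equivalence of (17) and (18) holds for any function $X(x)$. Comparison with (A6) gives $\Lambda_V=\Lambda-2n-2$.

**Tensor sector.** Here $n\ge3$, $j\ge2$ and $\kappa=j(j+n-1)$. One has $u=0$ and $\alpha=\beta=0$. The operator $\mathcal C-2n-2$ is the scalar spheroidal operator used in [4].

One degeneracy remains, and it is excluded in Appendix B.

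**Lemma 2.** *In the scalar and vector sectors, $\alpha(\omega)$ does not vanish identically on any analytic branch.*

The zeros of $\alpha$ on all these branches, together with the values $m\Omega_h$, thus form a countable set of frequencies. Such a set does not contribute to an emission rate.

## 4 Gray-Body Factors

Put $K_r=(r^2+a^2)\omega-am$ and $\chi_r=(r^2-\beta)^2+\alpha^2r^2$. To each channel attach the equation

$$\frac1\rho(\rho\Delta R')'+\Big(\frac{K_r^2}{\Delta}-\mathcal U\Big)R=0, \tag{19}$$

with the following coefficients.

| Sector | $\rho$ | $\mathcal U$ |
|---|---|---|
| scalar | $r^n/\chi_r$ | $\Lambda+\dfrac{\kappa a^2}{r^2}+\dfrac{2\alpha(r^2+\beta)K_r-4(r^2-\beta)\Delta}{\chi_r}$ |
| vector | $r^{n+2}/(r^2+\alpha^2)$ | $\Lambda-2n-2+\dfrac{\kappa_Va^2}{r^2}+\dfrac{2\alpha K_r}{r^2+\alpha^2}$ |
| tensor | $r^n$ | $\Lambda-2n-2+\dfrac{\kappa a^2}{r^2}$ |

The eigenvalues are real, and $\alpha\ne0$ in the first two rows. Hence (19) is real and has no singular point in $r_h<r<\infty$. Define its ingoing solution by

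$$\begin{aligned}R&\simeq(r-r_h)^{-iK_r(r_h)/\Delta'(r_h)}&&(r\to r_h),\\R&\simeq(\rho r^2)^{-1/2}\big(A_{\rm in}e^{-i\omega r}+A_{\rm out}e^{i\omega r}\big)&&(r\to\infty).\end{aligned} \tag{20}$$

**Theorem 3.** *For every $\omega>0$ outside a countable set, each channel $\varepsilon$ extends to a solution of the linearized Einstein equations that is smooth on and outside the future horizon. Its transverse part at infinity is*

$$h_\perp\simeq r^{-N/2}e^{-i\omega t}\big(A_{\rm in}e^{-i\omega r}+A_{\rm out}e^{i\omega r}\big)\,\varepsilon. \tag{21}$$

*At fixed $(\omega,m)$, suppose that no $A_{\rm in}$ vanishes. This is automatic for $\omega>m\Omega_h$. Then the reflection operator is diagonal in the orthonormal basis of channels, and the gray-body factors are*

$$\Gamma=1-\Big|\frac{A_{\rm out}}{A_{\rm in}}\Big|^2=\frac{(\omega-m\Omega_h)(r_h^2+a^2)\,\rho(r_h)}{\omega\,|A_{\rm in}|^2}. \tag{22}$$

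A zero of $A_{\rm in}$ would be an undamped quasinormal mode.

**Proof.** The tensor solutions are those of [4], so Steps 1–3 concern the other two sectors.

*Step 1: field equations.* In the scalar sector, (19) is the radial form of (4), and Section 2 applies.

In the vector sector, following [5,6], take $U^i=e^{-i\omega t}R\,\Phi V^i$ and $(\alpha+S)h=GU$. In the metric (1), a divergence or a contraction with $\zeta$ equals its angular expression minus the same expression at $x=-ir$, $X=-\Delta$, all divided by $\Sigma$. Equation (19) is the radial form of both (17) and (18). The constants on their right sides cancel in the difference, which gives $\nabla\cdot h=0$ and $\Box U=2h\zeta$.

Let $(\mathcal Ph)_{ab}=\Box h_{ab}+2R_{acbd}h^{cd}$. One has $\mathcal PG=G\Box$, and $[\mathcal P,S]h=2G(h\zeta)$ for transverse $h$ ([10], Supplement, Sec. I). Hence

$$(\alpha+S)\mathcal Ph=G(\Box U-2h\zeta)=0,$$

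so $\mathcal Ph=0$ on a dense open set. This $h$ is also traceless.

*Step 2: smoothness.* On lifted vectors, $U$ equals $e^{-i\omega t}Ru$, with an extra factor $r^2$ in the vector sector. This is smooth because $u$ is. On the null plane, the matrix acting on $U$ in (3) has determinant $\chi_r>0$. So $U$ is smooth.

Because $\alpha$ is real and nonzero, the only eigenvalues of $\alpha+S$ that can vanish are $\alpha\pm2x$ and $\alpha\pm x$. They do not vanish near $x=0$, and elsewhere their eigenbundles are smooth. They belong to the components $h_{\pm\pm}$ and $h_{\pm i}$.

The vectors $e_\pm$ are null and affinely geodesic, both on the sphere and after lifting. Therefore

$$(GU)_{\pm\pm}=2D_\pm U_\pm,\qquad(GU)_{\pm i}=x^2D_\pm(U_i/x^2)+\partial_iU_\pm,$$

exactly as on the sphere. By (9), these components of $h$ are those of $\varepsilon$ times the radial factor, so they are smooth as well. The first condition in (20) makes the argument valid in ingoing coordinates at the future horizon.

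*Step 3: amplitude at infinity.* In the scalar sector $R=O(r^{2-N/2})$, and the orthonormal components of $U$ are $O(r^{1-N/2})$. The radial form of (15) gives $U^r\simeq-2\omega Z/r$, which contributes $2U^rg/r$ to the transverse block of $GU$. That block is therefore

$$e^{-i\omega t}\frac{R}{r^2}\,(Gu-4\omega\Theta g)=e^{-i\omega t}\frac{R}{r^2}\,\mathcal Gu$$

to leading order. With (9) this gives (21). In the vector sector the transverse block is $e^{-i\omega t}R\,\mathcal Gu$ to leading order, and (21) follows again.

On the remaining components, $\alpha+S$ has eigenvalues of order $r$. The one exception is the trace on the null plane, which is fixed by $\operatorname{tr}h=0$. All components are thus $O(r^{-N/2})$. Since $h$ is transverse, its flux is carried by $h_\perp$ alone.

*Step 4: flux.* The quantity $\rho\Delta\operatorname{Im}(\bar RR')$ is constant. Evaluating it at both ends gives

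$$\omega\big(|A_{\rm in}|^2-|A_{\rm out}|^2\big)=\rho(r_h)K_r(r_h).$$

This proves (22), and shows that $A_{\rm in}\ne0$ for $\omega>m\Omega_h$.

*Step 5: uniqueness of the reflected wave.* Let $h'$ be any solution with the same $(\omega,m)$ that is smooth on the future horizon, has no incoming wave, and has outgoing amplitude $\varepsilon'$. For a channel $\varepsilon$, let $\tilde h$ be the solution built from $\bar R$.

The symplectic flux of $h'$ with the complex conjugate of $\tilde h$ does not depend on $r$. Near the horizon it has the form $(r-r_h)^{-2iK_r(r_h)/\Delta'(r_h)}$ times an integer power of $r-r_h$ times a smooth function. The exponent is imaginary and nonzero, so the constant must be zero. At infinity the same flux is proportional to $A_{\rm in}\langle\varepsilon,\varepsilon'\rangle$. The channels are complete, so $\varepsilon'=0$. ∎

## 5 Black-Hole Evolution

### 5.1 Emission rates

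For a linearly stable black hole, Hawking's formula [15] applies to each channel. With $\|\varepsilon\|=1$, the number of gravitons emitted per unit time, energy and bulk solid angle is

$$\frac{d^3\mathcal N}{dt\,d\omega\,d\Omega_N}=\frac1{2\pi}\sum_{\rm channels}\frac{\Gamma\,|\varepsilon|^2}{e^{(\omega-m\Omega_h)/T_H}-1}. \tag{23}$$

The sum includes every harmonic of $S^n$ with its multiplicity. Weighting by $\omega$ or by $m$ gives the loss of mass or of angular momentum. By (22), every polarization is superradiant exactly when $\omega<m\Omega_h$, so each term of (23) is non-negative.

Theorem 3 holds at any spin. Above the bar-mode threshold, however, a classical instability competes with the stationary flux (23). The threshold is $a/r_h\approx0.905$ for $n=2$ and $0.832$ for $n=3$ [7].

### 5.2 Low energies

At $\omega=0$ the channels become spherical tensor harmonics on $S^N$. Consider the family $\varepsilon\propto\mathcal G\nabla\mathcal Y_\ell$, where $\mathcal Y_\ell$ is a scalar harmonic of degree $\ell\ge2$ on $S^N$. Let $\Gamma^{(0)}$ be the gray-body factor of a massless bulk scalar with the same $(\ell,j,m)$. At any fixed $a/r_h$,

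$$\lim_{\omega\to0}\frac{\Gamma}{\Gamma^{(0)}}=\left[\frac{(\ell+n+1)(\ell+n+2)}{\ell(\ell-1)}\right]^2. \tag{24}$$

I derive this by matched asymptotic expansions, away from spins at which a stationary zero mode exists. Put

$$L_+=(\ell+n+1)(\ell+n+2),\qquad L_-=\ell(\ell-1),\qquad\gamma=\frac{n+1}{(n+2)^2(n+3)}.$$

Evaluating (7) on this family gives $\Lambda\to\ell(\ell+n+1)$ and

$$\omega\alpha\to\alpha_0=-\frac{2(n+1)(\ell-1)(\ell+n+2)}{(n+2)(n+3)},\qquad\omega^2\beta\to\beta_0=\gamma L_+L_-.$$

For $\omega r\ll1$ one has $\chi_r\simeq\beta^2$, and the last term of $\mathcal U$ is negligible. Equation (19) becomes the scalar wave equation. The two ingoing solutions therefore grow as $Cr^\ell$ with the same constant $C$.

For $r\gg r_h,a$, set $\mu=a=0$. Let $\varphi\propto r^{-(n+1)/2}J_{\ell+(n+1)/2}(\omega r)$ be the Bessel solution of the scalar equation, normalized to $r^\ell$ at small $r$. Substitution shows that the regular solution of (19) is

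$$r^2\varphi+\omega^{-2}(c_0\varphi+c_1r\varphi'),$$

where

$$c_1=\alpha_0-n-1,\qquad c_0=\tfrac12(3n+5)\alpha_0-\beta_0-(n+1)(n+2).$$

It approaches $r^2\varphi$ at infinity. At small $r$ it approaches $-\gamma L_+^2\omega^{-2}r^\ell$, because $c_0+\ell c_1=-\gamma L_+^2$.

Matching gives $|A_{\rm in}|=\omega^2|A^{(0)}_{\rm in}|/(\gamma L_+^2)$. With $\rho(r_h)\simeq r_h^n/\beta^2$, equation (22) yields the ratio $(\gamma L_+^2/\beta_0)^2$, which is (24).

The tensor modes of [4] have $\Gamma=\Gamma^{(0)}$. Mode for mode, they are therefore much weaker at low energy than the lowest channels of this family.

## 6 Input and Output

A generator needs only the inputs $n$, $a/r_h$ and $\omega r_h$. The steps are as follows.

1. Choose $m$, a sector and $j$.
2. Diagonalize (12). In the basis of spherical tensor harmonics it is a banded Hermitian matrix. This gives $\Lambda$ and $\varepsilon$.
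3. Read off $\alpha$ and $\beta$ from (8). If $\Lambda$ is degenerate, diagonalize (8) on its eigenspace.
4. Integrate (19) outward from the horizon and evaluate (22).

The output is the weight of each channel in (23). An emitted graviton carries energy $\omega$ and angular momentum $m$ in the rotation plane. Its direction, which sets the recoil, is drawn from $|\varepsilon|^2$.

## Appendix A Proof of Proposition 1

The proof uses only (2), the relation $\nabla_A\zeta_B=-J_{AB}$, and

$$[D_A,D_B]v_C=g_{AC}v_B-g_{BC}v_A-2\omega J_{AB}v_C.$$

It therefore holds for any number of rotation planes.

Write $\doteq$ for equality up to a multiple of $g$, and $v\odot w=v\otimes w+w\otimes v$. Define $(Hv)_{AB}=J_A{}^CD_Cv_B+\zeta_Av_B+(A\leftrightarrow B)$. For any vector $v$ and scalar $\Theta$, the product rule gives

$$SGv-G(Jv)\doteq Hv,\quad H(Jv)=QGv,\quad H(D\Theta)\doteq G(JD\Theta+2\zeta\Theta)-4\omega J^2\Theta, \tag{A1}$$

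$$\begin{aligned}{}[D^2,J]v&=2D(\zeta\cdot v)-2\zeta\operatorname{div}v,\\ [D^2,D]\Theta&=(N-1)D\Theta+4\omega JD\Theta-2(N-1)\omega\zeta\Theta,\end{aligned} \tag{A2}$$

$$\mathcal Mv\equiv\operatorname{div}\mathcal Gv=D^2v+\big(1-\tfrac2N\big)D\operatorname{div}v+(N-1)v+2\omega Jv, \tag{A3}$$

$$\operatorname{div}Q\varepsilon=J(\operatorname{div}S\varepsilon-cJu). \tag{A4}$$

**Commutators with $\mathcal C$.** Extend $\mathcal C$ as $-D^2$ on scalars and as $-D^2+4\omega J+N-1$ on vectors. At $\omega=0$ it is the Lichnerowicz operator, which commutes with $D$ and $\mathcal G$. The terms in $\omega$ give, by (A1) and (A2),

$$[\mathcal C,D]\Theta=2(N-1)\omega\zeta\Theta,\qquad[\mathcal C,\mathcal G]v=2c\,\Pi(\zeta\odot v). \tag{A5}$$

Let $u[\mathcal C\varepsilon]$ denote $u$ built from $\mathcal C\varepsilon$, and similarly for $\Theta$ and $p$. The adjoints of (A5), followed by (A2), give

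$$\begin{gathered}\mathcal Cu=u[\mathcal C\varepsilon]-2\varepsilon\zeta,\qquad\mathcal C\Theta=\Theta[\mathcal C\varepsilon]-2\zeta\cdot u,\\\mathcal Cp=p[\mathcal C\varepsilon]+2J\varepsilon\zeta-2c\,\zeta\Theta.\end{gathered} \tag{A6}$$

The second of these is (11). Applying the first line of (A2) to each index of $\varepsilon$ gives

$$\begin{aligned}{}[\mathcal C,S]\varepsilon&=2c\,\Pi(\zeta\odot u)-2\mathcal G(\varepsilon\zeta),\\ [\mathcal C,\Pi Q]\varepsilon&=2c\,\Pi(\zeta\odot Ju)-2\mathcal G(J\varepsilon\zeta).\end{aligned}$$

With (A5) and (A6), these give $[\mathcal C,\mathcal A]=0$ and

$$[\mathcal C,\mathcal B]\varepsilon=2c\,\Pi\big(\zeta\odot(Ju+p-D\Theta)\big)=0.$$

**Two identities for $\mathcal B$.** Let $u_*,\Theta_*,p_*$ be built from $\mathcal A\varepsilon$, and set

$$W=p_*+Jp+JD\Theta+2\zeta\Theta.$$

I claim that

$$(S\mathcal B+\mathcal B\mathcal A)\varepsilon=\mathcal GW,\qquad\operatorname{div}\mathcal B\varepsilon=cW. \tag{A7}$$

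The left side of the first identity is $\Pi Q\mathcal Gu+SGp+\mathcal Gp_*$. Here $Q\mathcal Gu=QGu+4\omega J^2\Theta$, while (A1) gives

$$SGp\doteq G(Jp+JD\Theta+2\zeta\Theta)-4\omega J^2\Theta-QGu.$$

Adding these proves the first identity.

For the second, put $\tau=\operatorname{tr}Q\varepsilon$. Since $\operatorname{div}S\varepsilon=\mathcal Mu-cu_*$, equation (A4) gives

$$\operatorname{div}\mathcal B\varepsilon=-cJu_*-cJ^2u+[J,\mathcal M]u+\mathcal MD\Theta-D\tau/N.$$

Write $E=(2-\frac2N)D^2\Theta+2(N-1)\Theta$. By (A2) and (A3),

$$\begin{aligned}{}[J,\mathcal M]u&=2(N-2)\omega JD\Theta+4N\omega\zeta\Theta-D\big[2\zeta\cdot u+(1-\tfrac2N)\operatorname{div}Ju\big],\\\mathcal MD\Theta&=6\omega JD\Theta-2(N-1)\omega\zeta\Theta+DE.\end{aligned}$$

Hence $\operatorname{div}\mathcal B\varepsilon=cW+D(\Psi-c\Theta_*)$, where

$$\Psi=E-2\zeta\cdot u-(1-\tfrac2N)\operatorname{div}Ju-\tau/N.$$

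Now take the adjoint of the formula for $\mathcal MD$. Take also the adjoint of $SGD\doteq2G(JD+\zeta)-4\omega J^2$, which follows from (A1). These give

$$\begin{aligned}\operatorname{div}\mathcal Mu&=2N\omega E+6\omega\operatorname{div}Ju-2(N-1)\omega\,\zeta\cdot u,\\\operatorname{div}\operatorname{div}S\varepsilon&=2c(\operatorname{div}Ju+\zeta\cdot u)+2\omega\tau.\end{aligned}$$

The difference of the left sides is $2N\omega c\,\Theta_*$. The difference of the right sides is $2N\omega\Psi$. So $\Psi=c\Theta_*$, which proves (A7).

**Conclusion.** By (A7), $\mathcal A\mathcal B\varepsilon=\mathcal GW-S\mathcal B\varepsilon=\mathcal B\mathcal A\varepsilon$. For a joint eigentensor, $p_*=\alpha p$, and the second identity reads $\beta u=W$. This is (10). Equation (9) is the eigenvalue equation of $\mathcal A$. ∎

## Appendix B Proof of Lemma 2

Suppose that $\alpha\equiv0$ on a branch, so that $S\varepsilon=\mathcal Gu$. The constant $k$ vanishes at only one frequency, so take $k\ne0$.

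**Vector sector.** If $\kappa_V>0$, the $S^n$ components give $\Phi=0$. Then $q=0$, and $\operatorname{div}\varepsilon=0$ forces $\varepsilon=0$.

If $\kappa_V=0$, then $q=J^{-1}D\Phi$ with $\Phi\ne0$, and

$$\operatorname{div}'q=\big[(n+3)\omega+(n+1)k/x^2\big]\Phi.$$

This contradicts $\operatorname{div}'q=(n+3)\omega\Phi$.

**Scalar sector.** Here $\Theta\ne0$. The trace of $\mathcal Gu$ on the angular two-plane vanishes. By (13) and (14), this reads $(x^2y)'=2\omega x$ for $y=K/(x^2+\beta)$. Hence $\beta(\omega\beta-k)=0$. By analyticity, one factor vanishes identically.

*Case 1: $\beta=am/\omega-a^2$.* At $\omega=0$ the equation $\omega\mathcal A\varepsilon=0$ gives $\operatorname{div}\varepsilon=0$. So $u$ stays bounded as $\omega\to0$, together with its derivatives. By (8), $\beta$ has a finite limit that is at least $\langle\varepsilon,Q\varepsilon\rangle$. This exceeds $-a^2$, since the eigenvalues of $Q$ are $\pm x^2$ and $0$. That is incompatible with the assumed form of $\beta$, for every $m$.

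*Case 2: $\beta=0$.* The $S^n$ block of $\mathcal Gu$ vanishes, which gives

$$u_0\hat\nabla_i\hat\nabla_lY+\frac{2k}{a^2}\Theta\,\hat g_{il}Y=0.$$

This requires $\kappa>0$, $(n-1)(\kappa-n)=0$, and $u_0=w\Theta$ with $w=2nk/(\kappa a^2)$. Put $\Theta=x\eta$. Then (14), (6) and (9) give

$$u_\pm=\pm2D_\pm\eta,\qquad p_\pm=-xD_\pm\eta\mp\eta,\qquad p_0=x\eta,$$

$$\varepsilon_{\pm0}=(2/x\pm w)D_\pm\eta+w\eta/x.$$

Equation (11) becomes

$$x^{2-n}(x^{n-2}X\eta')'-K^2\eta/X=\big[\Lambda-n-2-(\kappa-n)a^2/x^2\big]\eta.$$

Let $f$ be the coefficient of $g_2-\frac2ng_n$ in $\varepsilon$. The $S^n$ trace of $\mathcal B\varepsilon=0$ gives

$$x^2f=x(\Lambda-n-2)\eta-nX\eta'+(\kappa-n)a^2\eta/x.$$

The $S^n$ component of $\operatorname{div}\varepsilon=cu$ is

$$\tfrac12x^{-n}\big[x^nX(\varepsilon_{+0}-\varepsilon_{-0})\big]'+\tfrac12K(\varepsilon_{+0}+\varepsilon_{-0})-\tfrac2nf=cwx\eta.$$

Inserting the previous formulas reduces it to

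$$\Lambda=n+2+\frac{n^2}{\kappa}(m-a\omega)^2.$$

For $n\ge2$ we have $\kappa=n$, so $d\Lambda/d\omega$ grows as $2na^2\omega$. But (12) implies $d\Lambda/d\omega\le2a^2\omega+\text{const}$, a contradiction.

For $n=1$ we get $\Lambda(0)\le3+m^2$. But at $\omega=0$ the channel is transverse and traceless on $S^3$, so $\Lambda(0)=\ell(\ell+2)+4$ with $\ell\ge|m|$. This is again a contradiction. ∎

## Appendix C Comparison with Earlier Results

**Polarization conditions.** In [10], $\alpha=s+\sigma$ and $\beta=s\sigma$, and the conditions are $F(s)=F(\sigma)=0$. For one spin, after a common power of $x$ is removed, the separation polynomial becomes $\kappa a^2/x^2-\Lambda$ and

$$F=\alpha(2x-\alpha)\Big[\frac{\kappa a^2}{x}-\Lambda x-nK-2\omega x^2\Big]+2\alpha\big[(n+1)x^2-(n-1)a^2\big]-(\alpha^2+4\beta)K.$$

Modulo $x^2-\alpha x+\beta$, this equals $F_1x^2+F_0$, which gives (5). Equation (16) recovers the same conditions independently.

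**Spherical limit.** By Eq. (17) of [10], Santos's second angular eigenvalue is $\nu=(n+3)\omega\alpha+\Lambda-2n-2$. With $C_\ell=\ell(\ell+n+1)$, the operators (7) give the following values at $a=0$. The last column agrees with Eq. (6) of [7].

| Harmonic on $S^N$ | $\Lambda$ | $(n+3)\omega\alpha$ | $\nu$ |
|---|---|---|---|
| scalar | $C_\ell$ | $-\frac{2(n+1)}{n+2}(C_\ell-n-2)$ | $-\frac{n}{n+2}C_\ell$ |
| vector | $C_\ell+n$ | $-(C_\ell-n-2)$ | $0$ |
| tensor | $C_\ell+2n+2$ | $0$ | $C_\ell$ |

**Four dimensions.** Setting $n=0$ in (24) gives $[(\ell-2)!\,(\ell+2)!/\ell!^2]^2$. This is the known low-energy ratio of graviton to scalar absorption by a Kerr black hole [16].
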